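\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\prop}[1]{\smallskip\noindent\textbf{#1}.}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of the Eiderman--Nazarov--Volberg theorem]
{A short proof that the $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for non-integer $s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Eiderman, Nazarov, and Volberg: for non-integer $s\in(0,2)$, a non-zero finite positive measure in $\R^2$ whose support has finite $\mathcal H^s$ measure cannot have a bounded $s$-Riesz transform. For $1<s<2$, the proof consists of one blow-up and a comparison of the powers $t^{3-s}$ and $t^2$ for a fractional Poisson integral along a vertical ray. No theory of singular integrals is used.
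\end{abstract}
\maketitle

\section{Introduction}

Let $\mu$ be a finite positive Borel measure in $\R^d$, $d\ge2$, and let $0<s<d$. The $s$-Riesz transform of $\mu$ is the vector field
$$
R\mu=K*\mu,\qquad K(x)=\frac{x}{|x|^{s+1}}\,.
$$
Since $K$ is the sum of an integrable function and a bounded one, $R\mu$ is defined almost everywhere with respect to the Lebesgue measure $m_d$. The subject of this note is the main theorem of Eiderman, Nazarov, and Volberg \cite{ENV}.

\begin{theorem}
If $s\in(0,2)\setminus\{1\}$ and $\mu\ne0$ is a finite positive Borel measure in $\R^2$ with $\mathcal H^s(\supp\mu)<+\infty$, then $R\mu\notin L^\infty(m_2)$.
\end{theorem}

The value $s=1$ has to be excluded because of smooth measures on a line. We prove the theorem in the following form, for which the dimension costs nothing.

\begin{proposition}
Let $s\in(0,1)\cup(d-1,d)$ and let $\mu$ be a finite positive Borel measure in $\R^d$ with $R\mu\in L^\infty(m_d)$. Then
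$$
\lim_{r\to0+}r^{-s}\mu(B(x,r))=0\qquad\text{for $\mu$-a.e. }x\,.
$$
\end{proposition}

To deduce the theorem, suppose that $R\mu$ is bounded, fix $\e>0$, and let $E_k$ be the closed set of those $x\in\supp\mu$ for which $\mu(B(x,r))\le\e r^s$ whenever $r<1/k$. Covering $E_k$ by sets of small diameter, we get $\mu(E_k)\le\e\mathcal H^s(\supp\mu)$. By the proposition, the sets $E_k$ increase to a set of full measure. As $\e$ is arbitrary, $\mu=0$.

The case $0<s<1$ of the theorem is due to Prat \cite{P}, who adapted Melnikov's symmetrization \cite{Me}; see also \cite{MPV}. We include a brief version of that argument for completeness.

For $1<s<2$, the original proof has two parts. Measures of positive lower density are excluded by an extension of Vihtil\"a's theorem \cite{Vi}. The remaining ones are treated in \cite{ENV} by a multilevel Cantor construction, non-homogeneous Calder\'on--Zygmund theory, and a variational problem coupled with a maximum principle.

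A second proof, the closest to ours, was found by Jaye and Nazarov \cite{JN,JN1,JN2}. Using Riesz systems, they reduce the theorem to the non-existence of reflectionless measures, whose Riesz transform vanishes on the support in a weak sense. They rule these out with their Collapse Lemma, an extremal problem over a class of reflectionless measures, and the strong maximum principle for the fractional Laplacian.

We take two ideas from Jaye and Nazarov: one should blow up to a reflectionless measure, and such a measure must thin out where its Riesz transform stays away from zero. The idea that a maximum principle is available for $s>d-1$ comes from \cite{ENV}. What seems to be new is the way to finish. We pass to the Poisson integral of Caffarelli and Silvestre \cite{CS} and follow it along one vertical ray, starting at a point where a component of the Riesz transform is nearly maximal. Positivity of the Poisson kernel forces that component to lose at least $ct^{d+1-s}$ from its supremum at height $t$, while the thinning allows it to change by at most $Ct^2$. This comparison (Section \ref{maxpri}) replaces the Collapse Lemma, the extremal problem, and the theory of the fractional Laplacian. Moreover, the blow-up is made at a single Lebesgue point, so neither $L^2$ operator bounds nor orthogonality are needed, and the lower density plays no role.

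\section{Definitions and notation}

All balls $B(x,r)$ are closed. The letters $C$ and $c$ stand for positive constants that depend only on $s$ and $d$ and need not be the same at each occurrence. A test function is a compactly supported Lipschitz function $\eta\ge0$, and $\Lip(\eta)$ is its Lipschitz constant. For $t>0$, we use the following symbols.
\medskip

$\alpha=d+1-s$, so that $\alpha<2$ exactly when $s>d-1$;

$|x|_t=(|x|^2+t^2)^{1/2}$;

$K_t(x)=x\,|x|_t^{-s-1}$, the smoothed Riesz kernel;

$p_t(x)=c\,t^\alpha|x|_t^{-d-\alpha}$, the Poisson kernel, with $\int p_t\,dm_d=1$;

$\mu$, the measure in the proposition, normalized by $\|R\mu\|_{L^\infty(m_d)}\le1$;

$F_t=(R\mu)*p_t$, a smooth vector field with $|F_t|\le1$.
\medskip

Three textbook facts will be used; see \cite[Chapters 1, 2]{Ma} and \cite[Chapter III]{St}. First, if $g\in L^1(\mu)$, then $\mu$-a.e.\ point $x$ is a Lebesgue point of $g$, that is, $\int_{B(x,r)}|g-g(x)|\,d\mu=o(\mu(B(x,r)))$ as $r\to0$. Second, a locally uniformly bounded sequence of measures has a weakly convergent subsequence, and the mass is upper semicontinuous on compact sets and lower semicontinuous on open sets under weak convergence. Third, $w*p_t\to w$ $m_d$-a.e.\ as $t\to0$ for every $w\in L^\infty(m_d)$.

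\section{Elementary properties of the Poisson kernel}

\prop{Smoothness} The functions $\nabla p_t$ and $\partial_tp_t$ have $L^1$ norms at most $C/t$. In particular, $|\nabla(w*p_t)|\le C\|w\|_\infty/t$ for bounded $w$.

\prop{Harnack inequalities} If $w\ge0$, $W_t=w*p_t$, and $0<\lambda\le1$, then
\begin{align}
W_{\lambda t}(x)&\ge\lambda^\alpha W_t(x)\,,\label{har1}\\
W_{\lambda t}(y)&\le C\lambda^{-d}W_t(x)\qquad\text{for }y\in B(x,t)\,.\label{har2}
\end{align}
The same inequalities hold for the kernels, because $|x-z|_{\lambda t}\le|x-z|_t$ and $|x-z|_t\le2|y-z|_t\le2\lambda^{-1}|y-z|_{\lambda t}$ for all $z$.

\prop{Action on the Riesz kernel} We have $K*p_t=K_t$.

This identity is classical (compare \cite{CS}), and here is a direct proof. The substitution $\sigma=\tau X/(\tau X+(1-\tau)Y)$ in the Beta integral gives Feynman's formula
$$
\int_0^1\frac{\tau^{a-1}(1-\tau)^{b-1}\,d\tau}{(\tau X+(1-\tau)Y)^{a+b}}=\frac{\mathrm B(a,b)}{X^aY^b}\,,\qquad a,b,X,Y>0\,.
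$$
Take $a=\frac{s+1}2$, $b=\frac{d+\alpha}2$, $X=|x-y|^2$, $Y=1+|y|^2$. Then $a+b=d+1$ and, with $z=y-\tau x$,
$$
\tau X+(1-\tau)Y=|z|^2+(1-\tau)(1+\tau|x|^2)\,,\qquad x-y=(1-\tau)x-z\,.
$$
Multiply the formula by $x-y$ and integrate in $y$. The part odd in $z$ cancels, and $\int(|z|^2+D)^{-d-1}\,dm_d(z)=cD^{-1-d/2}$. Hence
$$
(K*p_1)(x)=c\,x\int_0^1\frac{\tau^{a-1}(1-\tau)^{\alpha/2-1}\,d\tau}{(1+\tau|x|^2)^{1+d/2}}=\frac{c\,x}{(1+|x|^2)^{a}}\,.
$$
The last step is Feynman's formula again, with $X=1+|x|^2$ and $Y=1$; note that $a+\frac\alpha2=1+\frac d2$. By scaling, $K*p_t=cK_t$, and letting $t\to0$ shows that $c=1$.

By Fubini's theorem, it follows that
$$
F_t=K_t*\mu\,.
$$
We also record that $\partial_tK_t(x)=-(s+1)\,t\,x\,|x|_t^{-s-3}$, whence
\begin{equation}\label{dK}
|\partial_tK_t(x)|\le Ct\,|x|_t^{-s-2}\,.
\end{equation}

\section{The growth bound}

Put $\Theta_t(x)=\int t\,|x-y|_t^{-s-1}\,d\mu(y)$. Direct differentiation gives
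$$
\partial_t\bigl(t^{s+1-d}|x|_t^{-s-1}\bigr)=-t^{s-d}\dv K_t(x)\,,
$$
so $\partial_t(t^{s-d}\Theta_t)=-t^{s-d}\dv F_t$. Since $t^{s-d}\Theta_t\le t^{-d}\mu(\R^d)\to0$ as $t\to\infty$, and $|\dv F_t|\le C/t$, we obtain
\begin{equation}\label{growth}
\frac{\mu(B(x,r))}{r^s}\le C\Theta_r(x)=Cr^{d-s}\int_r^\infty t^{s-d}\dv F_t(x)\,dt\le C
\end{equation}
for all $x\in\R^d$ and $r>0$. This is a variant of the growth estimate in \cite[Sections 4, 5]{ENV}.

\section{The symmetrization argument for $0<s<1$}

For three distinct points, let
\begin{multline*}
k(x,y,z)=\langle K(x-y),K(x-z)\rangle\\
+\langle K(y-z),K(y-x)\rangle+\langle K(z-x),K(z-y)\rangle\,.
\end{multline*}
Let $\ell_1\le\ell_2\le\ell_3$ be the sides of the (possibly degenerate) triangle $xyz$, and let $\gamma_j$ be the cosine of the angle opposite to $\ell_j$. Then $\gamma_1\ge\frac12$ and $0\le\gamma_2\le1$. Also $\gamma_3\ge-\gamma_1\gamma_2$, because the angles add up to $\pi$. Finally, $\ell_3^s-\ell_2^s\le s\ell_2^{s-1}\ell_1\le s\ell_1^s$. Therefore
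$$
(\ell_1\ell_2\ell_3)^sk=\ell_1^s\gamma_1+\ell_2^s\gamma_2+\ell_3^s\gamma_3
\ge\gamma_1\bigl[\ell_1^s-\gamma_2(\ell_3^s-\ell_2^s)\bigr]\ge\frac{1-s}2\,\ell_1^s\,,
$$
and so $k(x,y,z)\ge c\diam\{x,y,z\}^{-2s}$.

The finite measure $\mu^t=(\mu*p_t)m_d$ has bounded density, and $R\mu^t=F_t$. Thus the following integrals converge absolutely, and
$$
\iiint k\,d\mu^t\,d\mu^t\,d\mu^t=3\int|F_t|^2\,d\mu^t\le3\mu(\R^d)\,.
$$
As $t\to0$, the measures $\mu^t$ tend to $\mu$ weakly. By lower semicontinuity, $\diam\{x,y,z\}^{-2s}$ is integrable with respect to $\mu\times\mu\times\mu$. Since $\mu$ has no atoms by \eqref{growth}, we conclude that for $\mu$-a.e.\ $x$,
$$
\frac{\mu(B(x,r))^2}{(2r)^{2s}}\le\iint_{B(x,r)\times B(x,r)}\frac{d\mu(y)\,d\mu(z)}{\diam\{x,y,z\}^{2s}}\to0\qquad\text{as }r\to0\,.
$$
This proves the proposition for $0<s<1$. From now on, $d-1<s<d$.

\section{The trace of $R\mu$ on the support}

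Let $\eta$ be a test function. The kernel $\partial_tK_t$ is odd, so
$$
\frac d{dt}\int\eta F_t\,d\mu=\frac12\iint(\eta(x)-\eta(y))\,\partial_tK_t(x-y)\,d\mu(x)\,d\mu(y)\,.
$$
The integrand vanishes unless $x$ or $y$ lies in $\supp\eta$. By \eqref{dK}, it is at most $C\Lip(\eta)\,t\,|x-y|_t^{-s-1}$ in absolute value. Using the bound $\Theta_t\le C$ from \eqref{growth}, we get
$$
\Bigl|\frac d{dt}\int\eta F_t\,d\mu\Bigr|\le C\Lip(\eta)\int_{\supp\eta}\Theta_t\,d\mu\le C\Lip(\eta)\,\mu(\supp\eta)\,.
$$
Since $|F_t|\le1$, there is a sequence $t_k\to0$ such that $F_{t_k}$ converges weakly in $L^2(\mu)$ to some $g$ with $|g|\le1$. (Such weak limits were used in place of principal values by Mattila and Verdera \cite{MV}.) Integrating the last estimate from $t_k$ to $t$ and letting $k\to\infty$, we arrive at
\begin{equation}\label{trace}
\Bigl|\int\eta\,(F_t-g)\,d\mu\Bigr|\le Ct\Lip(\eta)\,\mu(\supp\eta)\,,\qquad t>0\,.
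\end{equation}

\section{The blow-up and the two key claims}

Suppose that the proposition is false. Then the upper $s$-density of $\mu$ is positive at some Lebesgue point of $g$, which we take as the origin. Choose $\theta>0$ and $r_n\to0$ with $\mu(B(0,r_n))\ge\theta r_n^s$, and put
$$
\mu_n(E)=r_n^{-s}\mu(r_nE)\,,\qquad h_n(x)=(R\mu)(r_nx)-g(0)\,,\qquad H_{n,t}=h_n*p_t\,.
$$
Then $R\mu_n(x)=R\mu(r_nx)$, so \eqref{growth} applies to $\mu_n$, and
$$
H_{n,t}(x)=(K_t*\mu_n)(x)-g(0)=F_{r_nt}(r_nx)-g(0)\,.
$$
Along a subsequence, $\mu_n$ converges weakly to a locally finite measure $\nu$, and $h_n$ converges weak-$*$ in $L^\infty(m_d)$ to a bounded vector field $h$. We have $\nu(B(0,1))\ge\theta$ and
\begin{equation}\label{nugrowth}
\nu(B(x,r))\le Cr^s\qquad\text{for all }x\in\R^d,\ r>0\,.
\end{equation}
Put $H_t=h*p_t$. Since $p_t$, $\nabla p_t$, and $\partial_tp_t$ are integrable, $H_{n,t}$ and its first derivatives in $x$ and $t$ converge pointwise to those of $H_t$.

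\prop{Claim 1} For all $x\in\R^d$, all $t>0$, and all test functions $\eta$,
\begin{gather}
|\partial_tH_t(x)|\le Ct\int_t^\infty\frac{\nu(B(x,r))}{r^{s+3}}\,dr\,,\label{vert}\\
\Bigl|\int\eta H_t\,d\nu\Bigr|\le Ct\Lip(\eta)\,\nu(\supp\eta)\,.\label{refl}
\end{gather}

\prop{Claim 2} If a measure $\nu\ne0$ and a bounded vector field $h$ satisfy \eqref{nugrowth}, \eqref{vert}, and \eqref{refl} with $H_t=h*p_t$, then $h=0$ $m_d$-a.e.
\smallskip

Inequality \eqref{refl} is our substitute for the reflectionless property. The two claims lead to a contradiction at once. Indeed, \eqref{growth} for $\mu_n$ gives
$$
\theta\le\mu_n(B(0,1))\le C\int_1^\infty t^{s-d}\dv H_{n,t}(0)\,dt\,.
$$
The integrand is dominated by $Ct^{s-d-1}$ and tends to $t^{s-d}\dv H_t(0)$, which vanishes because $h=0$. So the right hand side tends to $0$, although $\theta>0$. It remains to prove the claims.

\section{Proof of Claim 1}

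By \eqref{dK} and the inequality $|x-y|_t\ge\max(t,|x-y|)$,
$$
|\partial_tH_{n,t}(x)|\le Ct\int\frac{d\mu_n(y)}{|x-y|_t^{s+2}}\le Ct\int_t^\infty\frac{\mu_n(B(x,r))}{r^{s+3}}\,dr\,.
$$
The last integrand is at most $Cr^{-3}$, and $\limsup_n\mu_n(B(x,r))\le\nu(B(x,r))$. Hence \eqref{vert} follows from Fatou's lemma.

Next, apply \eqref{trace} with $\eta(\cdot/r_n)$ and $r_nt$ in place of $\eta$ and $t$, and divide by $r_n^s$. This yields
$$
\Bigl|\int\eta H_{n,t}\,d\mu_n\Bigr|\le Ct\Lip(\eta)\,\mu_n(\supp\eta)+r_n^{-s}\int\eta(\cdot/r_n)\,|g-g(0)|\,d\mu\,.
$$
The last term tends to $0$ by the Lebesgue point property and \eqref{growth}, while $\limsup_n\mu_n(\supp\eta)\le\nu(\supp\eta)$. For fixed $t$, the functions $H_{n,t}$ are uniformly Lipschitz, so they converge to $H_t$ uniformly on $\supp\eta$. Passing to the limit, we get \eqref{refl}.

\section{The maximum principle: proof of Claim 2}\label{maxpri}

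If $h\ne0$, there is a unit vector $e$ such that $S=\esssup\langle h,e\rangle>0$. Put
$$
w=S-\langle h,e\rangle\ge0\,,\qquad W_t=w*p_t=S-\langle H_t,e\rangle\,.
$$
We shall show that $w$ is bounded below almost everywhere by a positive number, which is incompatible with the definition of $S$.

\prop{Step 1} There is $\e>0$ such that, for all $x\in\R^d$ and $r>0$,
\begin{equation}\label{thin}
W_r(x)\le\e\quad\Longrightarrow\quad\nu(B(x,r/2))\le2^{-s-3}\nu(B(x,r))\,.
\end{equation}

Take a test function $\eta$ supported in $B(x,r)$, equal to $1$ on $B(x,r/2)$, with $\Lip(\eta)=2/r$. By \eqref{refl},
$$
\int\eta\,\langle H_{\lambda r},e\rangle\,d\nu\le C\lambda\,\nu(B(x,r))\le2^{-s-4}S\,\nu(B(x,r))\,,
$$
if we fix $\lambda=\lambda(S,s,d)\in(0,1)$ small enough. If $W_r(x)\le\e$, then \eqref{har2} gives $W_{\lambda r}\le C\lambda^{-d}\e\le S/2$ on $B(x,r)$, provided that $\e=\e(S,s,d)$ is small enough. Thus $\langle H_{\lambda r},e\rangle\ge S/2$ on $B(x,r)$, the integral above is at least $\frac S2\nu(B(x,r/2))$, and \eqref{thin} follows.

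\prop{Step 2} Let $x$ be any point with $\lim_{t\to0}W_t(x)=w(x)<\e$. Suppose that $W_t(x)\le\e$ for $0<t\le T$. Given $r\le T$, choose $j\ge0$ with $T/2<2^jr\le T$. Using \eqref{thin} $j$ times and then \eqref{nugrowth}, we get
\begin{equation}\label{decay}
\nu(B(x,r))\le2^{-j(s+3)}\,CT^s\le C\,\frac{r^{s+3}}{T^3}\,,\qquad0<r\le T\,.
\end{equation}
Since $\nu\ne0$, this cannot hold for arbitrarily large $T$. So there is a first height $T\in(0,\infty)$ at which $W_T(x)=\e$, and \eqref{decay} holds for this $T$.

\prop{Step 3} Insert \eqref{decay} for $r\le T$ and \eqref{nugrowth} for $r>T$ into \eqref{vert}:
$$
|\partial_tW_t(x)|\le Ct\Bigl(\int_0^T\frac{dr}{T^3}+\int_T^\infty\frac{dr}{r^3}\Bigr)\le\frac{Ct}{T^2}\,.
$$
Integrating in $t$ and comparing the result with \eqref{har1}, we find that
$$
\e\sigma^\alpha\le W_{\sigma T}(x)\le w(x)+C\sigma^2\qquad\text{for all }\sigma\in(0,1)\,.
$$
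Because $\alpha<2$, we can fix $\sigma$, independent of $x$, so that $\delta=\e\sigma^\alpha-C\sigma^2$ is positive. Then $w(x)\ge\delta$.

Hence $w\ge\min(\e,\delta)$ almost everywhere. This proves Claim 2, and with it the proposition and the theorem. \qed

\section{Concluding remarks}

The assumption $s>d-1$ enters only at the end of Step 3, and there it is essential. For $s=d-1$, the measure $\nu=\mathcal H^{d-1}|_{\{x_d=0\}}$ and the field $h=c\operatorname{sign}(x_d)e_d$ satisfy the hypotheses of Claim 2. For non-integer $s\in(1,d-1)$, we have $\alpha>2$, and the argument gives nothing.

The last section of \cite{ENV} points out that the versions of the theorem for the maximal transform and for the operator in $L^2(\mu)$ follow from the $L^\infty$ version by reductions of non-homogeneous harmonic analysis. We have nothing to add to those reductions. Nor does the present proof recover the quantitative Wolff potential estimates of \cite{JN2} and \cite{JNRT}.

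\end{document}
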